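# A short proof of number squeezing for bosons in a double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rougerie and Spehner computed, up to $o(1)$, the ground state energy of $N$ mean-field bosons in two distant wells, and proved that the particle number in each well has variance $o(N)$. We give a short self-contained proof, with explicit errors, which does not assume one-well Bogoliubov theory. The same method gives the variance bound for every positive coupling and arbitrarily slow separation of the wells.

## 1. Introduction

Let $V(x)=|x|^s$ on $\mathbb R^d$, with $s\ge2$. Put $V_\pm=V(\cdot\mp \frac L2 e_1)$ and $V_L=\min(V_+,V_-)$. Let $w\not\equiv0$ be bounded and even, with $w\ge0$, $\hat w\ge0$ and support in $B(0,R)$, where $R\ge1$. For fixed $\lambda\ge0$ consider
$$H_N=\sum_{j=1}^N\big(-\Delta_j+V_L(x_j)\big)+\frac{\lambda}{N-1}\sum_{i<j}w(x_i-x_j)$$
on $L^2_{\rm sym}(\mathbb R^{dN})$, with ground state $\Psi_N$ and ground state energy $E(N)$. We write $H[\Psi]$ for the quadratic form of an operator $H$, and $\mathcal N(v)=\sum_j|v\rangle\langle v|_j$ for the number of particles in the mode $v$.

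The Hartree energy $e_{\rm H}(t)$ is the minimum over $\|v\|=1$ of
$$\mathcal E^t[v]=(-\Delta+V)[v]+\frac t2\iint |v(x)|^2w(x-y)|v(y)|^2 .$$
Set $\kappa=\lambda/2$. Let $u>0$ be the minimizer of $\mathcal E^\kappa$, and let $u_\pm$ be its translates to the two wells. The Hartree equation reads $Du=0$, where
$$D=-\Delta+V+\kappa\,w*u^2-\mu,\qquad \mu=e_{\rm H}(\kappa)+\frac\kappa2I,\qquad I=\int u^2\,(w*u^2)>0 .$$
The Bogoliubov energy $e_{\rm B}(\kappa)$ is the ground state energy of
$$\mathbb H={\rm d}\Gamma(D)+\frac\kappa2\sum_{i,j}W_{ij}\,(2a_i^*a_j+a_ia_j+a_i^*a_j^*)$$
on the Fock space $\mathcal F$ over $\{u\}^\perp$. Here $W_{ij}$ is the matrix of the kernel $u(x)w(x-y)u(y)$ in a real orthonormal basis of $\{u\}^\perp$. Finally, let
$$A(r)=\frac{r^{1+s/2}}{1+s/2},\qquad e_N=N\,e_{\rm H}\Big(\Big(1-\frac1{N-1}\Big)\frac\lambda2\Big)+2\,e_{\rm B}\Big(\frac\lambda2\Big).$$

**Theorem 1.** *Fix $\beta\in(0,1)$ and put $\eta_N=N^{-1/3}+L^{-1}+Ne^{-2\beta A(L/2)}$. There are constants $C$ and $c\ge0$, with $c>0$ if $\lambda>0$, such that for all large $N$ and $L$,*
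$$E(N)\le e_N+C\eta_N,\qquad H_N\ge e_N+\frac cN\sum_\pm\Big(\mathcal N(u_\pm)-\frac N2\Big)^2-C\eta_N. \tag{1}$$
*In particular, let $N\to\infty$ with $\log N\le2(1-\varepsilon)A(L/2)$ for some fixed $\varepsilon>0$. Then $E(N)=e_N+o(1)$ and, if $\lambda>0$,*
$$\sum_\pm\big\langle\Psi_N,(\mathcal N(u_\pm)-N/2)^2\,\Psi_N\big\rangle=o(N). \tag{2}$$

The last assertion follows from (1) by taking $\beta>1-\varepsilon$. It is the main theorem of Rougerie and Spehner [RS, Theorem 2.1]. Two points in their statement need comment.

* They allow $\lambda=0$, where only the energy formula is true. Indeed, $\Psi_N$ is then a product state and $\mathcal N(u_\pm)$ is binomial, so each term in (2) equals $Np(1-p)+N^2(p-\frac12)^2\ge N/4$ for some $p$.
* Their notation for the modes suppresses the coupling constant. It must be the one appropriate to $N/2$ particles, as in their proof. Any choice $\lambda/2+O(1/N)$ gives an equivalent statement, by Lemma 3 below.

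### Previous proofs

To my knowledge, [RS] is the only earlier proof that covers all $\lambda$. It imports one-well Bogoliubov theory from Seiringer [S], Grech–Seiringer [GS] and Lewin–Nam–Serfaty–Solovej [LNSS]. It also uses two-sided pointwise bounds on $u$, two-sided tunnelling estimates, and a stability theory for perturbed Hartree functionals. A different condensate is used for each occupation number of a well, and the resulting energies are compared through the second derivatives of $e_{\rm H}$ and $e_{\rm B}$.

Olgiati, Rougerie and Spehner [ORS], reviewed in [O], treat closer wells in a 70-page paper. They assume $e^{-2A(L/2)}\sim N^{-a}$ for some $a>0$, radial $w$, and small $\lambda$. They expect the smallness condition to be unnecessary.

### What is new

The proof below (Sections 2–4) uses none of the ingredients just listed. It rests on two observations.

1. Completing the square around *one fixed* condensate, whatever the number $n$ of particles in the well, leaves a constant that is affine in $n$. The whole cost of an imbalance between the wells is then inside the square, where its positivity is evident.
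2. The square need not be expanded. For a lower bound one can use $\|X\Phi\|\ge\|\theta X\Phi\|$, with $\theta$ a cutoff on the number of excitations. No cubic or quartic terms appear, and no higher moment bounds are needed.

The method also gives a new result. Let $\phi>0$ be the Hartree minimizer with potential $V_L$ and coupling $\lambda$. Put $\phi_\pm=\sqrt2\,\phi\,1_{\{\pm x^1>0\}}$. Let $\phi_1$ be a real normalized first excited state of $-\Delta+V_L+\lambda w*\phi^2$, and let $u_{1,2}=(\phi\pm\phi_1)/\sqrt2$ be the modes used in [ORS].

**Theorem 2.** *Assume also that $w$ is even in $x^1$ (for instance, radial). For every $\lambda>0$ and every sequence $L=L_N\to\infty$,*
$$\|(\mathcal N(\phi_\pm)-N/2)\Psi_N\|^2=o(N),\qquad \|(\mathcal N(u_1)-\mathcal N(u_2))\Psi_N\|^2=o(N).$$

This removes the conditions on $\lambda$ and $L_N$ from the variance bound of [ORS]. It gives squeezing in the whole range conjectured in [RS, Section 2.3], for modes adapted to the double well. Its proof, in Section 5, is not needed for Theorem 1.

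### Tools and credit

We use only the following textbook facts.

* A Schrödinger operator whose potential is locally bounded and tends to $+\infty$ has compact resolvent and a simple, strictly positive ground state [ReS]. Hence any nonnegative eigenfunction is the ground state, and $E(N)$ is also the infimum of $H_N$ without the symmetry constraint.
* The IMS formula [CFKS]: if $\sum\chi_i^2=1$, then $-\Delta=\sum\chi_i(-\Delta)\chi_i-\sum|\nabla\chi_i|^2$.
* The elementary properties of creation, annihilation and Weyl operators.

Completing the square is Onsager's argument; in [S, GS] the square is discarded to obtain a priori bounds. The excitation representation is from [LNSS], and cutoffs on the number of excitations go back to [LS, LNSS]. The partition of unity between the wells is as in [RS]. A shift of the field proportional to the imbalance also appears in [ORS]. The decay estimate is Agmon's [A].

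## 2. Completing the square

Put $M=(N-1)/2$, so that the coupling in $H_N$ is $\kappa/M$. Let $P=|u\rangle\langle u|$ and $Q=1-P$. Since $u>0$, it is the ground state of $D$, and $D\ge\gamma Q$ for some $\gamma>0$.

As $w$ is bounded and $\hat w\ge0$, testing against Gaussians shows that $\hat w\in L^1$. After a change on a null set, $w$ is therefore continuous and
$$w(x-y)=\int f_k(x)f_k(y)\,d\nu(k),\qquad f_k(x)=\cos (k\cdot x)+\sin (k\cdot x),$$
where $\nu$ is an even positive measure of mass $w(0)$.

Let $0\le n\le N$. For a bounded real function $f$, define on $n$ bosons
$$X(f)=M^{-1/2}\Big(\sum_{j=1}^nf(x_j)-M\int fu^2\Big).$$
Set $X_k=X(f_k)$ and
$$K_n=\sum_{j=1}^nD_j+\frac\kappa2\int X_k^2\,d\nu .$$
Since $\int X_k^2\,d\nu=M^{-1}\sum_{i,j}w(x_i-x_j)-2\sum_j(w*u^2)(x_j)+MI$, we have the exact identity
$$\sum_{j=1}^n\big(-\Delta_j+V(x_j)\big)+\frac\kappa M\sum_{i<j\le n}w(x_i-x_j)=K_n+n\Big(\mu-\frac{\kappa w(0)}{2M}\Big)-\frac{\kappa MI}2. \tag{3}$$
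The constants in (3) for $n$ and for $N-n$ particles add up to
$$\Sigma_N=Ne_{\rm H}(\kappa)+\frac{\kappa I}2-\frac{N}{N-1}\kappa w(0),$$
which does not depend on $n$.

We shall compare $K_n$ with a quadratic operator. Put
$$\xi=\frac{n-M}{\sqrt M},\qquad m_k=\int f_ku^2,\qquad v_k=Q(f_ku),\qquad q(v)=a(v)+a^*(v),$$
and define on $\mathcal F$
$$Z_k=\xi m_k+q(v_k),\qquad B_\xi={\rm d}\Gamma(D)+\frac\kappa2\int Z_k^2\,d\nu,\qquad b=\inf\operatorname{spec}B_0 .$$
Note that $\int m_k^2\,d\nu=I$ and $\int\|v_k\|^2d\nu=w(0)-I$. Testing with the vacuum gives $0\le b\le\kappa w(0)/2$.

**Lemma 3.** *We have $\Sigma_N+2b=e_N+O(1/N)$. Changing the coupling in the definition of $u_\pm$ by $O(1/N)$ changes $\mathcal N(u_\pm)$ by $O(1)$ in operator norm.*

*Proof.* For a unit vector $v$, put $\rho=|v|^2-u^2$. Then $\|\rho\|_1\le2\|Qv\|$ and
$$\mathcal E^\kappa[v]=e_{\rm H}(\kappa)+D[v]+\frac\kappa2\int\rho\,(w*\rho).$$
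The last term is nonnegative, so
$$\mathcal E^{\kappa+t}[v]\ge e_{\rm H}(\kappa)+tI/2+\gamma\|Qv\|^2-C|t|\,\|Qv\|,$$
with equality at $v=u$. Hence $e_{\rm H}(\kappa+t)=e_{\rm H}(\kappa)+tI/2+O(t^2)$. Moreover, the minimizer $v$ of $\mathcal E^{\kappa+t}$ satisfies $\big\||v\rangle\langle v|-P\big\|=\|Qv\|=O(|t|)$, which proves the second claim.

Normal ordering gives $B_0=\mathbb H+\frac\kappa2(w(0)-I)$. Thus $\Sigma_N+2b$ and $e_N$ both equal $Ne_{\rm H}(\kappa)-\kappa I/2+2e_{\rm B}(\kappa)+O(1/N)$. ∎

## 3. The one-well estimate

Let $\mathcal N$ be the number operator on $\mathcal F$, and put $\|\Phi\|_*=\|(\mathcal N+1)^{1/2}\Phi\|$. We identify $\mathcal F^{\le n}$, the subspace where $\mathcal N\le n$, with the $n$-boson space through the unitary map
$$(\Phi_j)_{j\le n}\mapsto\sum_j\frac{a^*(u)^{n-j}}{\sqrt{(n-j)!}}\,\Phi_j .$$
Then $\mathcal N(u)=n-\mathcal N$ and $\sum_jD_j={\rm d}\Gamma(D)\ge\gamma\mathcal N$.

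**Proposition 4.** *Let $\kappa>0$, let $N$ be large, and let $0\le n\le N$. On $n$ bosons:*

(a) $\xi^2+\mathcal N\le C(K_n+1)$;

(b) $K_n\ge b+\frac cN(\mathcal N(u)-M)^2-CN^{-1/3}$, *with $c>0$;*

(c) $\inf\operatorname{spec}K_n\le b+CN^{-1/3}$ *if $|n-M|\le1$.*

*This holds for any real unit vector $u$ in $L^2$ of a domain in $\mathbb R^d$, and any real self-adjoint $D\ge\gamma Q$ with $Du=0$. The constants depend only on $\kappa$, $w(0)$ and positive lower bounds for $\gamma$ and $I$.*

*Proof.* **Step 1: a formula for $X$.** Let $m=\int fu^2$, $v=Q(fu)$ and $r=\sqrt{(n-\mathcal N)_+/M}$. Writing $f=(P+Q)f(P+Q)$ gives
$$X(f)=\xi m+a^*(v)\,r+r\,a(v)+M^{-1/2}\big({\rm d}\Gamma(QfQ)-m\mathcal N\big). \tag{4}$$
We use this formula to define $X(f)$ on every sector of $\mathcal F$. We have $|f_k|\le\sqrt2$, $0\le r\le\sqrt3$ and
$$|r-1|\le|r^2-1|\le|\xi|M^{-1/2}+\mathcal N/M.$$
Therefore, for $\Phi\in\mathcal F^{\le N}$ and uniformly in $k$,
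$$\|(X_k-\xi m_k)\Phi\|\le C\|\Phi\|_*, \tag{5}$$
$$\|(X_k-Z_k)\Phi\|\le C(1+|\xi|)N^{-1/2}\|(\mathcal N+1)\Phi\|. \tag{6}$$
By (5), $I\xi^2\|\Phi\|^2\le2\int\|X_k\Phi\|^2d\nu+C\|\Phi\|_*^2$. Together with $K_n\ge\gamma\mathcal N$, this proves (a).

**Step 2: the cost of an imbalance.** Let $z$ minimize the coercive quadratic functional
$$D[z]+\frac\kappa2\int\big(m_k+2\langle v_k,z\rangle\big)^2d\nu$$
over real $z\perp u$. Call the minimum $\alpha$, and put $t_k=m_k+2\langle v_k,z\rangle$. Testing with $0$ gives $\alpha\le\kappa I/2$. Conversely,
$$I\le2\int t_k^2\,d\nu+8w(0)\|z\|^2\le C\alpha .$$
The Euler–Lagrange equation is $Dz+\kappa\int t_kv_k\,d\nu=0$. The Weyl unitary implementing $a(v)\mapsto a(v)+\xi\langle v,z\rangle$ turns $B_\xi$ into
$$B_0+\xi\,q\Big(Dz+\kappa\int t_kv_k\,d\nu\Big)+\alpha\xi^2=B_0+\alpha\xi^2.$$
Hence
$$\inf\operatorname{spec}B_\xi=b+\alpha\xi^2,\qquad c\le\alpha\le C. \tag{7}$$

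**Step 3: the cutoff.** For $\ell\ge1$ let $\theta=(1-\mathcal N/\ell)_+$. This is a $1/\ell$-Lipschitz function of $\mathcal N$, so
$$\|[\theta,Z_k]\Phi\|\le C\ell^{-1}\|\Phi\|_*,\qquad \min(1,\mathcal N/\ell)\le1-\theta^2\le2\mathcal N/\ell. \tag{8}$$
Take $\ell=N^{1/3}$. The operator $X_k-Z_k$ changes $\mathcal N$ by at most one. Thus $\theta(X_k-Z_k)\Phi$ and $(X_k-Z_k)\theta\Phi$ involve only the sectors $\mathcal N\le\ell+1$ of $\Phi$. Since $\sqrt{\ell/N}=\ell^{-1}=N^{-1/3}$, (6) and (8) give
$$\|\theta X_k\Phi-Z_k\theta\Phi\|+\|X_k\theta\Phi-\theta Z_k\Phi\|\le C(1+|\xi|)N^{-1/3}\|\Phi\|_*. \tag{9}$$

**Step 4: proof of (b).** Let $\Phi\in\mathcal F^{\le n}$ be a unit vector. Since $(\mathcal N(u)-M)^2/N\le\xi^2+2\mathcal N^2/N$, it suffices to show
$$K_n[\Phi]\ge b+c\big(\xi^2+\|\mathcal N\Phi\|^2/N\big)-CN^{-1/3}. \tag{10}$$
If $K_n[\Phi]\ge b+1$, then $K_n[\Phi]+1\le(b+2)(K_n[\Phi]-b)$, and (10) follows from (a) and $\mathcal N\le N$.

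Otherwise (a) and (5) show that $|\xi|$, $\|\Phi\|_*$ and $\|X_k\Phi\|$ are bounded by a constant. By (9) and $0\le\theta\le1$,
$$\|X_k\Phi\|^2\ge\|\theta X_k\Phi\|^2\ge\|Z_k\theta\Phi\|^2-CN^{-1/3}.$$
Also $\theta$ commutes with ${\rm d}\Gamma(D)$, and $(1-\theta^2)\,{\rm d}\Gamma(D)\ge\gamma\mathcal N^2/N$ on $\mathcal F^{\le n}$ by (8). Consequently
$$K_n[\Phi]\ge B_\xi[\theta\Phi]+\gamma\|\mathcal N\Phi\|^2/N-CN^{-1/3}.$$
Since $\|\theta\Phi\|^2\ge1-CN^{-1/3}$ by (8), inequality (10) follows from (7).

**Step 5: proof of (c).** Here $\xi^2\le1/M$. By (7) there is a unit vector $\Phi\in\mathcal F$ with $B_\xi[\Phi]\le b+C/N$, and hence $\|\Phi\|_*\le C$. The vector $\theta\Phi$ lies in $\mathcal F^{\le n}$. By (8) and (9), $\|\theta\Phi\|^2\ge1-CN^{-1/3}$ and $K_n[\theta\Phi]\le B_\xi[\Phi]+CN^{-1/3}$. ∎

If $\kappa=0$, then $K_n={\rm d}\Gamma(D)$ and $b=0$, so (b) and (c) hold trivially with $c=0$.

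## 4. Proof of Theorem 1

The labels $\pm$ denote translates to the two wells.

### One tail estimate

Let $\Omega=\{|x|\ge L/2-R\}$ and $\tau=\int_\Omega Vu^2$. Fix $\beta'\in(\beta,1)$, and put $g=\beta'\min(A(|x|),t)$ for $t>0$. Then $|\nabla g|^2\le\beta'^2V$, so
$$0=\langle e^{2g}u,Du\rangle=D[e^gu]-\int|\nabla g|^2e^{2g}u^2\ge\int\big((1-\beta'^2)V-\mu\big)e^{2g}u^2 .$$
Outside a fixed ball the bracket is at least $(1-\beta'^2)V/2$. Inside it, $g$ is bounded uniformly in $t$. Letting $t\to\infty$ gives $\int Ve^{2\beta'A(|x|)}u^2<\infty$. Thus, for large $L$,
$$\tau\le Ce^{-2\beta'A(L/2-R)}\le Ce^{-2\beta A(L/2)},\qquad\text{so}\qquad N\tau\le C\eta_N .$$

By Cauchy–Schwarz and $V\le D+\mu$, we have $V1_\Omega\le2\tau P+2QVQ\le2\tau+CD$. Also $V\ge L$ on $\Omega$ for large $L$. So the function $G=L^{-1}V1_\Omega$ satisfies
$$1_\Omega\le G\le\tau+CL^{-1}D. \tag{11}$$
This inequality controls all the energy errors below.

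### Upper bound

Put $\lfloor N/2\rfloor$ particles in one well and $\lceil N/2\rceil$ in the other, in the tensor product of the states given by Proposition 4(c). No symmetrization is needed. We have $V_L\le V_\pm$ and, by the support condition on $w$,
$$w(x-y)\le w(0)\big(1_{\Omega_+}(x)+1_{\Omega_-}(y)\big).$$
We use the latter for the interaction between the two groups. Then (3), (11), $\sum_jD_j\le K_n$ and Lemma 3 give
$$E(N)\le\Sigma_N+(1+C/L)(2b+CN^{-1/3})+CN\tau\le e_N+C\eta_N .$$

### Lower bound

Fix smooth functions $\chi_\pm\ge0$ of $x^1$ such that $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=1$ for $\pm x^1\ge1$. On the support of $\chi_\pm$,
$$V_L-|\nabla\chi_+|^2-|\nabla\chi_-|^2\ge V_\pm-CG_\pm. \tag{12}$$
Indeed, only the strip $|x^1|\le1$ needs checking. It lies in $\Omega_+\cap\Omega_-$. There the distances to the two centres differ by at most $2$, so $V_L\ge(1-C/L)V_\pm$.

Let $\Psi$ be a normalized bosonic state in the form domain. For $\sigma\in\{+,-\}^N$ put $\Psi_\sigma=\prod_j\chi_{\sigma_j}(x_j)\Psi$. The map $J:\Psi\mapsto(\Psi_\sigma)_\sigma$ is an isometry, and $\Psi_\sigma$ is symmetric within each group $\{j:\sigma_j=\pm\}$. Let $K_\sigma^\pm$ and $\mathcal N_\sigma^\pm$ be the translates of $K_n$ and $\mathcal N(u)$ acting on that group, where $n$ is its size.

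Apply the IMS formula and drop the nonnegative interaction between the groups. By (12), (3) and (11),
$$H_N[\Psi]\ge\Sigma_N-CN\tau+(1-C/L)\sum_\sigma(K_\sigma^++K_\sigma^-)[\Psi_\sigma].$$
Proposition 4(b) and Lemma 3 now give
$$H_N[\Psi]\ge e_N-C\eta_N+\frac cN\sum_\pm\sum_\sigma\|(\mathcal N^\pm_\sigma-M)\Psi_\sigma\|^2. \tag{13}$$

The contraction $J^*$ maps the family $\big((\mathcal N_\sigma^\pm-M)\Psi_\sigma\big)_\sigma$ to $\big(\sum_j(\chi_\pm P_\pm\chi_\pm)_j-M\big)\Psi$. Moreover,
$$\|\chi_\pm P_\pm\chi_\pm-P_\pm\|\le2\|(1-\chi_\pm)u_\pm\|\le2\sqrt\tau.$$
Hence
$$\|(\mathcal N(u_\pm)-N/2)\Psi\|\le\Big(\sum_\sigma\|(\mathcal N^\pm_\sigma-M)\Psi_\sigma\|^2\Big)^{1/2}+2N\sqrt\tau+\frac12 .$$
Squaring and inserting this in (13) proves (1). **This completes the proof of Theorem 1.** ∎

## 5. Arbitrary separation: proof of Theorem 2

Now $N\tau$ need not be small, so we complete the square around the double-well minimizer $\phi$. By the identity in the proof of Lemma 3, $\phi$ is unique, hence even in $x^1$. Let
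$$\mathcal D=-\Delta+V_L+\lambda w*\phi^2-\mu_L\ge0,\qquad\mathcal D\phi=0.$$
Since $V_L\le V_+$, we have $0\le\mu_L\le C$. As in (3), $H_N$ is a constant plus $\mathcal K$, where $\mathcal K$ is the operator $K_N$ built from $(\phi,\mathcal D,\lambda,2M)$ in place of $(u,D,\kappa,M)$.

### One-body facts

Let $D_\pm$ be the Neumann realizations of $\mathcal D$ on $\{\pm x^1>0\}$, and let $\tilde D=D_+\oplus D_-$. The form of $\tilde D$ extends that of $\mathcal D$. By even reflection, $D_\pm\ge0$ and $D_\pm\phi_\pm=0$.

We claim that Proposition 4 applies to $(\phi_\pm,D_\pm)$ with constants uniform in large $L$. Suppose the second eigenvalue of $D_+$ tends to $0$ along a sequence $L\to\infty$, and centre the coordinates at the well. Along a subsequence, the bounded potentials $\lambda w*\phi^2-\mu_L$ converge weak-$*$ to some $U\in L^\infty$. The first two eigenfunctions have bounded kinetic and potential energy. Extended by zero, they therefore converge in $L^2$ along a further subsequence. The limits are two orthonormal zero modes of $-\Delta+V+U$, one of them nonnegative. This contradicts simplicity of the ground state.

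The same compactness, together with $w\ge0$ and $w(0)>0$, keeps $\int\phi_+^2(w*\phi_+^2)$ away from $0$. The left well is the mirror image of the right one, so the claim follows. In this section $X^\pm$, $K^\pm$, $B_0^\pm$, $b_\pm$, $m_k^\pm$ and $v_k^\pm$ are built from $(\phi_\pm,D_\pm,\kappa,M)$.

Let $S=\{|x^1|\le R\}$. Since $V_L\le\tilde D+C$,
$$1_S\le\delta(\tilde D+1),\qquad\delta=CL^{-s}\to0. \tag{14}$$

### Lower bound

Split configuration space according to the signs of the $x_j^1$. This splitting commutes with $\mathcal N(\phi_\pm)$. As $2\phi^2=\phi_+^2+\phi_-^2$, the form of $\mathcal K$ on each piece is
$$K^++K^-+\kappa\int X^+(f_k)X^-(f_k)\,d\nu .$$
The last term is the $w$-interaction of two signed measures on opposite half-spaces. It is therefore unchanged if $f_k$ is replaced by $f=f_k1_S$.

For this $f$, in either well, (14) gives $|m|+\|v\|^2\le C\delta$ and $(QfQ)^2\le C\delta D_\pm$, in the notation of (4). Also ${\rm d}\Gamma(QfQ)^2\le N\,{\rm d}\Gamma((QfQ)^2)$ on $\mathcal F^{\le N}$. So (4) and Proposition 4(a) yield $X^\pm(f)^2\le C\delta(K^\pm+1)$. The cross term is thus at least $-C\delta(K^++K^-+1)$, and Proposition 4(b) gives
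$$\mathcal K\ge b_++b_-+\frac cN\sum_\pm(\mathcal N(\phi_\pm)-M)^2-o(1). \tag{15}$$

### Upper bound

We show that $\inf\operatorname{spec}\mathcal K\le b_++b_-+o(1)$. Put $\phi'=(\phi_+-\phi_-)/\sqrt2$. The Fock space over $\{\phi\}^\perp$ is $\mathcal F(\mathbb C\phi')\otimes\mathcal F_+\otimes\mathcal F_-$, where $\mathcal F_\pm$ are the excitation spaces of the two half-spaces. The form $B_0$ associated with $\mathcal K$ is the restriction, to the form domain of ${\rm d}\Gamma(\mathcal D+1)$, of
$$\mathcal B={\rm d}\Gamma(\tilde D)+\frac\kappa2\int\Big(q(v_k^+)+q(v_k^-)+\frac{m_k^+-m_k^-}{\sqrt2}\,q(\phi')\Big)^2d\nu .$$

Fix $\eta\in(0,1)$. Choose unit vectors $\Phi_0,\Phi_+,\Phi_-$ in the three factors, with particle numbers bounded independently of $N$, such that
$$\|q(\phi')\Phi_0\|\le\eta,\qquad B_0^\pm[\Phi_\pm]\le b_\pm+\eta .$$
The first exists because $0$ is in the spectrum of $a+a^*$, for which finite-particle vectors form a core. The other two come from cutting off near-minimizers, using (8) with a large fixed $\ell$. By the gap, $\|\Phi_\pm\|_*\le C$ uniformly in $\eta$.

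Replacing $\Phi_+$ by $(-1)^{\mathcal N}\Phi_+$ preserves $B_0^+[\Phi_+]$ and reverses the sign of $\int q(v_k^+)[\Phi_+]\,q(v_k^-)[\Phi_-]\,d\nu$. So we may assume this integral is nonpositive. Then $\Phi=\Phi_0\otimes\Phi_+\otimes\Phi_-$ satisfies
$$\mathcal B[\Phi]\le b_++b_-+C\eta .$$

It remains to remove the jump of $\Phi$ across $x^1=0$. Let $\zeta=\sin(\frac\pi2\min(|x^1|,1))$ and $T\psi=\psi_{\rm even}+\zeta\psi_{\rm odd}$, with parity taken in $x^1$. Then $T$ is self-adjoint, $T\phi=\phi$ and $0\le1-T\le1_S$. It maps the form domain of $\tilde D$ into that of $\mathcal D$. The IMS formula and $\tilde D\ge0$ give
$$\mathcal D[T\psi]\le\tilde D[\psi]+C\|1_S\psi\|^2. \tag{16}$$
Let $\Phi'$ be obtained by applying the contraction $T$ to every particle of $\Phi$. By (14) and (16),
$$\|\Phi'-\Phi\|^2\le{\rm d}\Gamma(1-T)[\Phi]\le C_\eta\delta,\qquad{\rm d}\Gamma(\mathcal D)[\Phi']\le{\rm d}\Gamma(\tilde D)[\Phi]+C_\eta\delta .$$
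The particle number is bounded, so $\mathcal B[\Phi']\le\mathcal B[\Phi]+o(1)$.

Estimate (6) uses no spectral gap. Applied to the condensate $\phi$, where $\xi=(2M)^{-1/2}\to0$, it gives $\mathcal K[\Phi']=\mathcal B[\Phi']+o(1)$. As $\eta$ is arbitrary, the upper bound follows. With (15), this proves the first assertion of Theorem 2.

### The modes $u_1,u_2$

Since $T\phi'\perp\phi$, (14) and (16) give $\mathcal D[\phi_1]=O(\delta)$. By the gap of $D_\pm$, we can write $\phi_1=t\phi'+y$ with $|t|\le1$, $y\perp\phi_\pm$ and $\|y\|^2=O(\delta)$. Then
$$\mathcal N(u_1)-\mathcal N(u_2)=t\big(\mathcal N(\phi_+)-\mathcal N(\phi_-)\big)+a^*(\phi)a(y)+a^*(y)a(\phi).$$
The gap also gives $N-\mathcal N(\phi_+)-\mathcal N(\phi_-)\le C\mathcal K$, and $\mathcal K[\Psi_N]\le C$. Hence the last two terms, applied to $\Psi_N$, have norm at most $C\sqrt N\|y\|=o(\sqrt N)$. The second assertion follows from the first. ∎

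## References

[A] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[CFKS] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987, Theorem 3.2.

[GS] P. Grech, R. Seiringer, The excitation spectrum for weakly interacting bosons in a trap, *Comm. Math. Phys.* 322 (2013); arXiv:1205.5259.

[LNSS] M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, Bogoliubov spectrum of interacting Bose gases, *Comm. Pure Appl. Math.* 68 (2015); arXiv:1211.2778.

[LS] E. H. Lieb, J. P. Solovej, Ground state energy of the one-component charged Bose gas, *Comm. Math. Phys.* 217 (2001).

[O] A. Olgiati, Reduced fluctuations for bosons in a double well, arXiv:2203.00650.

[ORS] A. Olgiati, N. Rougerie, D. Spehner, Bosons in a double well: two-mode approximation and fluctuations, *Anal. PDE* 16 (2023), 1885–1954; arXiv:2101.08690.

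[ReS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978, Sections XIII.12 and XIII.14.

[RS] N. Rougerie, D. Spehner, Interacting bosons in a double-well potential: localization regime, *Comm. Math. Phys.* 361 (2018); arXiv:1612.05758.

[S] R. Seiringer, The excitation spectrum for weakly interacting bosons, *Comm. Math. Phys.* 306 (2011).
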